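\documentclass[12pt, a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Levitin--Parnovski formula for the principal Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Levitin and Parnovski which expresses the large parameter asymptotics of the principal Robin eigenvalue of a piecewise smooth domain through its model cones. The proof rests on a finite partition of unity which does not depend on the parameter. It needs only $C^1$ charts and no interior cone condition.
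\end{abstract}

\section{Introduction}

Consider a non-empty bounded open set $\Omega\subset\Rbb^m$, $m\ge1$, whose boundary $\Gamma$ may have edges, vertices and conical points, and the Robin problem
\begin{equation}\label{eq:problem}
-\Delta u=\lambda u\quad\text{in }\Omega\,,\qquad
\frac{\partial u}{\partial n}=\gamma u\quad\text{on }\Gamma\,,
\end{equation}
where $n$ is the exterior normal and $\gamma>0$. For an open set $U$ and a real function $u\in H^1(U)$ put
$$
N(u):=\int_U u^2\,dx\,,\qquad D(u):=\int_U|\nabla u|^2\,dx\,,\qquad T(u):=\int_{\partial U}u^2\,ds\,,
$$
and
\begin{equation}\label{eq:Lam}
\J(u;\gamma):=\frac{D(u)-\gamma T(u)}{N(u)}\,,\qquad
\Lambda(U;\gamma):=\inf_{u\in H^1(U)\setminus\{0\}}\J(u;\gamma)\,.
\end{equation}
The principal eigenvalue of \eqref{eq:problem} is $\Lambda(\Omega;\gamma)$.

Its behaviour as $\gamma\to+\infty$ was studied by Lacey, Ockendon and Sabina \cite{LOS} in connection with a reaction-diffusion model. Levitin and Parnovski \cite[Theorem~3.2]{LP} found the leading term for piecewise smooth domains in every dimension. The purpose of this note is to give a simpler proof of their result, which is Theorem~\ref{th:main} below.

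\begin{rem}\label{rem:trace}
The set $U$ will be either $\Omega$ or a cone, and it need not be Lipschitz. The integral $T(u)$ is taken over the regular part of $\partial U$, that is, over the points near which $\partial U$ is a $C^1$ hypersurface and the usual trace is therefore defined. If $U$ lies on both sides of the hypersurface, both traces are counted. The rest of the boundary has zero area, see Remark~\ref{rem:null}. We allow the values $T(u)=+\infty$ and $\Lambda(U;\gamma)=-\infty$ until they have been ruled out.
\end{rem}

\section{Basic facts and earlier results}

Two standard examples will be used.

\begin{exmp}\label{ex:cone}
By a \emph{cone} we mean a non-empty open set $K\subset\Rbb^m$ such that $tK=K$ for all $t>0$. Put $C(K):=-\Lambda(K;1)$. If $v\in H^1(K)$ and $v_\gamma(x):=v(\gamma x)$, then
\begin{equation}\label{eq:scale}
N(v_\gamma)=\gamma^{-m}N(v)\,,\quad D(v_\gamma)=\gamma^{2-m}D(v)\,,\quad T(v_\gamma)=\gamma^{1-m}T(v)\,.
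\end{equation}
Hence $\Lambda(K;\gamma)=-C(K)\gamma^2$, and so
\begin{equation}\label{eq:cone}
\gamma T(v)\le D(v)+C(K)\gamma^2N(v)\,,\qquad v\in H^1(K)\,,\ \gamma>0\,.
\end{equation}
(Here and below, an upper bound with an infinite constant is regarded as trivially true.) Since $\J(v_t;1)\le t^2D(v)/N(v)\to0$ as $t\to0$, we have $0\le C(K)\le+\infty$ and $C(\Rbb^m)=0$.
\end{exmp}

\begin{exmp}\label{ex:half}
Every $v\in H^1((a,+\infty))$ satisfies
\begin{equation}\label{eq:ray}
v(a)^2=-\int_a^\infty 2vv'\,dt\le\int_a^\infty\left(v'^2+v^2\right)dt\,.
\end{equation}
Applied along the normals, this gives $C(K)\le1$ if $K$ is a half-space or the complement of a hyperplane.
\end{exmp}

For a bounded domain one expects $\gamma^{-2}\Lambda(\Omega;\gamma)$ to have a limit. For $C^1$ domains the limit is $-1$ \cite{LZ}, whereas for Lipschitz domains it may fail to exist \cite{DP}. We know of two proofs for piecewise smooth domains of arbitrary dimension. Both localise on scales which shrink as $\gamma$ grows.

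Levitin and Parnovski \cite{LP} use bracketing with cells of size comparable to $\gamma^{-1}$. For this one has to partition a boundary layer into images of truncated cones, to show that the lowest Robin--Neumann eigenvalue of a large truncated cone approaches $-C(K)$, and to make the estimates uniform in the position and shape of the cell.

Bruneau and Popoff \cite{BP} treat a recursively defined class of corner domains. They use a multiscale partition of unity, which compensates for unbounded curvatures. They also point out that the finiteness of the limit is not guaranteed by \cite{LP}, and prove it by a recursion involving the continuity and monotonicity of the energy on singular chains. Their method gives a power remainder estimate as well; ours does not.

Our observation is that shrinking scales are unnecessary. Inequality \eqref{eq:cone} holds for all functions on the cone, however far from the vertex they are concentrated. One chart therefore serves a whole neighbourhood of a boundary point, with all the singularities in it, for all $\gamma$ at once. Finitely many charts suffice, and no question of uniformity arises.

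The tools are classical. Gluing almost sharp inequalities over a fixed finite cover, at the price of a lower order term, is Aubin's method for the Sobolev inequality on a compact manifold \cite{Au}; compare also \cite{AG} for traces of $BV$ functions. The gluing identity is the IMS formula \cite[Section~3.1]{CFKS}. The test functions of Lemma~\ref{lem:upper} are essentially those of \cite[Section~3]{BP}. An induction over cones appears in \cite{BP}, and the one in Section~\ref{sec:finite} follows the pattern of Federer's dimension reduction \cite{Fe}. Our proof does not rely on the results of these works.

\section{Reduction to model cones}

\begin{defn}\label{defn:ps}
An open set $U\subset\Rbb^m$ is \emph{piecewise smooth} if for every $y\in\overline U$ there are a \emph{model cone} $K_y$ and a \emph{chart} $f_y$, that is, a $C^1$ diffeomorphism of an open neighbourhood $V_y$ of $0$ onto an open neighbourhood $W_y$ of $y$, such that
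$$
f_y(0)=y\,,\qquad f_y'(0)=I\,,\qquad f_y(K_y\cap V_y)=U\cap W_y\,.
$$
We write $C_y:=C(K_y)=-\Lambda(K_y;1)$.
\end{defn}

At an interior point the condition holds automatically, with $K_y=\Rbb^m$ and $C_y=0$.

\begin{thm}\label{th:main}
For every bounded piecewise smooth $\Omega$, the number $\sup_{y\in\Gamma}C_y$ is finite and
\begin{equation}\label{eq:main}
\Lambda(\Omega;\gamma)=-\gamma^2\sup_{y\in\Gamma}C_y+o(\gamma^2)\,,\qquad\gamma\to+\infty\,.
\end{equation}
\end{thm}

\begin{rem}
In \cite{LP} the charts are infinitely smooth, and all the $K_y$ are required to contain a congruent copy of one fixed cone. We need neither assumption. As in \cite{BP}, smoothness of a chart up to the boundary is understood to mean that it is a diffeomorphism between full neighbourhoods.
\end{rem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Let $U$ be piecewise smooth, $y\in\overline U$ and $\theta>1$. We say that a function is \emph{supported in} an open set $W\subset\Rbb^m$ if it vanishes outside a compact subset of $W$; this subset may meet the boundary. The substitution $v=u\circ f_y$ identifies the functions $u\in H^1(U)$ supported in $W_y$ with the functions $v\in H^1(K_y)$ supported in $V_y$. Since $f_y'(0)=I$, we can shrink $V_y$ and $W_y$ so that the norms of $f_y'$ and $(f_y')^{-1}$ are at most $\theta^{1/(m+2)}$. A change of variables then gives
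\begin{equation}\label{eq:chart}
\theta^{-1}X(v)\le X(u)\le\theta X(v)\qquad\text{for }X=N,\ D,\ T\,.
\end{equation}

\begin{lem}\label{lem:upper}
For every $y\in\overline U$,
$$
\limsup_{\gamma\to+\infty}\gamma^{-2}\Lambda(U;\gamma)\le-C_y\,.
$$
\end{lem}

\begin{proof}
Let $v\in H^1(K_y)\setminus\{0\}$ have bounded support. The supports of $v_\gamma=v(\gamma\,\cdot)$ shrink to the origin, so for any $\theta>1$ and all large $\gamma$ we may apply \eqref{eq:chart} to $u_\gamma:=v_\gamma\circ f_y^{-1}$. Together with \eqref{eq:scale} this gives
$$
\gamma^{-2}\Lambda(U;\gamma)\le\gamma^{-2}\J(u_\gamma;\gamma)\to\J(v;1)\,,\qquad\gamma\to+\infty\,.
$$
The infimum of $\J(v;1)$ over such $v$ is $-C_y$. Indeed, let $\psi\in C_c^\infty(\Rbb^m)$ be radially non-increasing and equal to $1$ near $0$. For any $v\in H^1(K_y)$ we have $\psi(\cdot/R)v\to v$ in $H^1(K_y)$ as $R\to\infty$, and $T(\psi(\cdot/R)v)\to T(v)$ by monotone convergence.
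\end{proof}

\begin{lem}\label{lem:lower}
Let $F\subset\overline U$ be compact and non-empty, and let $\theta>1$. There exist $z\in F$ and $M<\infty$ such that
\begin{equation}\label{eq:lower}
\gamma T(u)\le D(u)+\left(\theta^4C_z\gamma^2+M\right)N(u)
\end{equation}
for all $\gamma>0$ and all $u\in H^1(U)$ vanishing outside $F$.
\end{lem}

\begin{proof}
Suppose first that $u$ is supported in one $W_y$, and let $v=u\circ f_y$. By \eqref{eq:chart}, and by \eqref{eq:cone} with $\theta^2\gamma$ in place of $\gamma$,
\begin{equation}\label{eq:local}
\begin{split}
\gamma T(u)\le\theta\gamma T(v)&\le\theta^{-1}D(v)+\theta^3C_y\gamma^2N(v)\\
&\le D(u)+\theta^4C_y\gamma^2N(u)\,.
\end{split}
\end{equation}
Now cover $F$ by finitely many sets $W_{y_j}$ with $y_j\in F$, and let $z$ be a point $y_j$ with the largest $C_{y_j}$. Choose $\chi_j\in C_c^\infty(W_{y_j})$ with $\sum_j\chi_j^2=1$ near $F$, and put $M:=\max\sum_j|\nabla\chi_j|^2$. Since $\sum_j\chi_j\nabla\chi_j=0$ on $F$, every $u$ vanishing outside $F$ satisfies
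\begin{gather*}
\sum_jN(\chi_ju)=N(u)\,,\qquad\sum_jT(\chi_ju)=T(u)\,,\\
\sum_jD(\chi_ju)\le D(u)+MN(u)\,.
\end{gather*}
Adding the inequalities \eqref{eq:local} for the functions $\chi_ju$ gives \eqref{eq:lower}.
\end{proof}

Apply the two lemmas with $U=\Omega$ and $F=\overline\Omega$. For each $\theta>1$ we obtain a point $z\in\overline\Omega$ such that
\begin{equation}\label{eq:chain}
\sup_{y\in\Gamma}C_y\le\liminf_{\gamma\to+\infty}\frac{-\Lambda(\Omega;\gamma)}{\gamma^2}
\le\limsup_{\gamma\to+\infty}\frac{-\Lambda(\Omega;\gamma)}{\gamma^2}\le\theta^4C_z\le\theta^4\sup_{y\in\Gamma}C_y\,.
\end{equation}
Letting $\theta\to1$, we see that $-\gamma^{-2}\Lambda(\Omega;\gamma)\to\sup_{y\in\Gamma}C_y$. Moreover, by \eqref{eq:chain} this supremum is finite as soon as each individual constant $C_z$ is finite. That fact is Lemma~\ref{lem:finite} below, and with it the theorem is proved. \qed

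\begin{rem}
If $\Omega$ is Lipschitz, Section~\ref{sec:finite} can be skipped. The usual trace inequality $\gamma T(u)\le D(u)+c\gamma^2N(u)$ for large $\gamma$ \cite[Theorem~1.5.1.10]{Gr} already shows that the limit is at most $c$.
\end{rem}

\begin{rem}
The supremum in \eqref{eq:main} is attained, as shown for corner domains in \cite{BP}. Indeed, if $z\in W_y\cap\Gamma$, the test functions of Lemma~\ref{lem:upper} centred at $z$ are eventually supported in $W_y$, and \eqref{eq:local} gives $C_z\le\theta^4C_y$. Thus $y\mapsto C_y$ is upper semicontinuous.
\end{rem}

\begin{rem}
The weighted formula of \cite[Remark~3.3]{LP} follows in the same way. Replace $ds$ on $\Gamma$ by $G\,ds$ with $G$ continuous, and put $G_+:=\max(G,0)$. In Lemma~\ref{lem:upper} use the test functions $u_{\gamma G(y)}$ at points where $G(y)>0$. In Lemma~\ref{lem:lower} take $g_y$ slightly larger than $G_+(y)$, shrink $W_y$ until $G\le g_y$ on $\Gamma\cap W_y$, and use \eqref{eq:local} with $g_y\gamma$ in place of $\gamma$. If $\sup G>0$, this gives \eqref{eq:main} with $G_+(y)^2C_y$ in place of $C_y$.
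\end{rem}

\section{Finiteness in the general case}\label{sec:finite}

It remains to check that every model cone has a finite constant. We shall do so by applying Lemma~\ref{lem:lower} to the cone itself. A set $K$ is called \emph{$L$-invariant}, for a linear subspace $L$, if $K+L=K$.

\begin{lem}\label{lem:geom}
\textup{(i)} The model cones of a piecewise smooth set are piecewise smooth.

\textup{(ii)} If a piecewise smooth cone $K$ is $L$-invariant, then its model cone $K_z$ at $z\in\overline K$ is $(L+\Rbb z)$-invariant.
\end{lem}

\begin{proof}
(i) Let $z\in\overline{K_y}\cap V_y$, $p=f_y(z)$ and $S=f_y'(z)$. Then $f_y^{-1}\circ f_p\circ S$ is a chart for $K_y$ at $z$, with model cone $S^{-1}K_p$. The other points of $\overline{K_y}$ are reached by dilation.

(ii) We have $f_z(tw)=z+tw+o(t)$ and $f_z^{-1}(z+tw)=tw+o(t)$ as $t\to0$, uniformly for bounded $w$. Since $K_z$ is an open cone, it follows that $w\in K_z$ if and only if $z+tw'\in K$ for all pairs $(t,w')$ close to $(0,w)$ with $t>0$. For $\ell\in L$ and $a\in\Rbb$, the identity
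$$
z+t(w'+\ell+az)=(1+ta)\Big(z+\frac{t}{1+ta}\,w'\Big)+t\ell
$$
shows that this property passes from $w$ to $w+\ell+az$.
\end{proof}

\begin{lem}\label{lem:finite}
Every piecewise smooth cone $K$ has $C(K)<\infty$. In particular, all the constants $C_y$ of a piecewise smooth set are finite.
\end{lem}

\begin{proof}
We use induction on the codimension $k$ of a subspace $L$ for which $K$ is $L$-invariant; the case $k=m$ covers all cones. If $k\le1$, then $K$ is $\Rbb^m$ or one of the cones of Example~\ref{ex:half}.

Let $k\ge2$. Take $L=\Rbb^{m-k}\times\{0\}$, denote by $r$ the distance to $L$, and put
$$
A:=[0,1]^{m-k}\times\{1\le r\le2\}\,,\qquad B:=(-1,2)^{m-k}\times\{\tfrac12<r<4\}\,.
$$
By Lemma~\ref{lem:geom} and the induction hypothesis, $C_z<\infty$ at every point $z$ of $F:=\overline K\cap\overline B$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ on $A$. Lemma~\ref{lem:lower}, applied to $\chi v$, provides a constant $c$ such that
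$$
\int_{\partial K\cap A}v^2\,ds\le c\int_{K\cap B}\left(\gamma^{-1}|\nabla v|^2+\gamma v^2\right)dx\,,\qquad v\in H^1(K)\,,\ \gamma\ge1\,.
$$
For $\rho\in2^{\Zbb}$ and $\ell\in\Zbb^{m-k}\times\{0\}$, use this for the function $x\mapsto v(\rho(x+\ell))$ with $\gamma=1+\rho$. The result is
$$
\int_{\partial K\cap\rho(A+\ell)}v^2\,ds\le c\int_{K\cap\rho(B+\ell)}\left(|\nabla v|^2+v^2+\rho^{-1}v^2\right)dx\,.
$$
The sets $\rho(A+\ell)$ cover $\Rbb^m\setminus L$, and $L$ has zero area since $k\ge2$. Each point lies in at most $3^{m-k+1}$ of the sets $\rho(B+\ell)$, and on such a set $\rho^{-1}<4/r$. Summation therefore gives
\begin{equation}\label{eq:sum}
T(v)\le c'\Big(D(v)+N(v)+\int_K\frac{v^2}{r}\,dx\Big)\,.
\end{equation}

The set $K\setminus L$ is a union of rays issuing orthogonally from $L$. On almost every such ray \eqref{eq:ray} holds for all $a>0$. Multiplying it by $a^{k-2}$ and integrating in $a$, we get the Hardy-type inequality
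$$
\int_0^\infty v^2\,r^{k-2}\,dr\le\frac1{k-1}\int_0^\infty\left((\partial_rv)^2+v^2\right)r^{k-1}\,dr\,.
$$
Integration over the rays shows that the integral in \eqref{eq:sum} is at most $D(v)+N(v)$. Thus $T(v)\le2c'(D(v)+N(v))$. This means that $\Lambda(K;\gamma)\ge-1$ for $\gamma=1/(2c')$, and so $C(K)\le(2c')^2$.
\end{proof}

\begin{rem}\label{rem:null}
The same induction shows that the non-regular boundary points have zero $(m-1)$-dimensional Hausdorff measure, as stated in Remark~\ref{rem:trace}. For $k\le1$ there are no such points. For $k\ge2$ the subspace $L$ is a null set, and $\partial K\setminus L$ is covered by countably many charts whose model cones have smaller $k$. Charts then carry the statement from cones to all piecewise smooth sets.
\end{rem}

\end{document}
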